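# Log syntomic cohomology of monomial complete intersections, and strict h-descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the integral log syntomic cohomology of every monomial complete intersection in an affine toric scheme, and of complete intersections of ample boundary divisors in a smooth projective toric scheme. The dimension and the multiplicities are arbitrary, and the base is any Cartier smooth $\mathbb F_p$-algebra. We also prove that rational log syntomic cohomology in characteristic $p$ satisfies strict h-descent and is invariant under log blow-ups. In particular, the strict cdh descent conjecture of Park and Østvær holds.

## 1. Introduction

Write $\mathbb Z_p(i)$ for the log syntomic cohomology of Binda–Lundemo–Park–Østvær [BLPØ2], and put $\mathbb Q_p(i)=\mathbb Z_p(i)[1/p]$. Outside the log quasi-syntomic case we use the usual $p$-complete left Kan extension (§2).

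### Previous results

Park and Østvær [PØ] compute $\mathbb Z_p(i)(k[x]/x^e,\mathbb N)$ for perfect $k$ (Theorem 6.1). They state a formula for two lines in $\mathbb P^2_k$ (Theorem 8.2). They conjecture that $\mathbb Q_p(i)$ is a strict cdh sheaf on quasi-compact quasi-separated (qcqs) fs log schemes over $\mathbb F_p$ (Conjecture 6.3). As evidence they treat the thickenings $k[x]/x^e\to k$ and one square.

For trivial log structures the conjecture is a theorem of Elmanto–Morrow [EM]. Non-logarithmic computations for truncated polynomial algebras and coordinate axes include [HM, He, AGHL, Sp, Ma1, Su]. I know of no later work that extends the logarithmic computations or settles the conjecture.

### New results

Let $R$ be a Cartier smooth $\mathbb F_p$-algebra [KM], for example a perfect ring, a regular Noetherian ring, or a valuation ring. Let $L$ be a lattice of rank $r$. Suppose $T\subset L\setminus\{0\}$ satisfies $pm\in T\Rightarrow m\in T$, and that each number $s(m)=\#\{a\ge0:p^am\in T\}$ is finite. Put
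$$\mathbb W_T\Omega^q_R=\bigoplus_{m\in T\setminus pL}W_{s(m)}\Omega^q_R .$$
For $T=\{1,\dots,n\}$ this is the big de Rham–Witt group $\mathbb W_n\Omega_R^q$. For a perfect field $k$, the module $\mathbb W_T(k)=\mathbb W_T\Omega_k^0$ has length $|T|$. Finally, let $U^q=\operatorname{colim}_aW_a\Omega^q_R$, with transition maps "lift and multiply by $p$". This group is $p$-divisible, and it is zero for $q<0$.

**Theorem A.** Let $M$ be an fs monoid with $M^{\rm gp}=L$. Let $I$ be a proper ideal of $\mathbb F_p[M]$ generated by a regular sequence of monomials. Put $T_n=\{m\in M:x^m\in\sqrt I\setminus I^n\}$ for $n\geq 1$, and $T_n=\emptyset$ for $n\le0$. Then
$$\mathbb Z_p(i)(R[M]/I,M)\simeq\bigoplus_{j=0}^r\mathbb Z_p(i-j)(R)^{\oplus\binom rj}[-j]\ \oplus\bigoplus_{j,q\ge0}\big(\mathbb W_{T_{i-j-q}}\Omega_R^q\big)^{\oplus\binom{r-1}j}[-j-q-1]\ \oplus\ V_i[-i-1].$$
Here $V_i$ is the $p$-adic Tate module of $\bigoplus_m\bigoplus_j(U^{i-j})^{\oplus\binom{r-1}{j}}$, where $m$ runs over the elements of $M\setminus pL$ with $x^m\notin\sqrt I$. In particular, $V_i=0$ if $\mathbb F_p[M]/I$ is Artinian.

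The case treated in [PØ] is $M=\mathbb N$ with $R$ perfect. For $M=\mathbb N^r$, Theorem A covers the following.

* Truncated polynomials, $I=(x_1^{e_1},\dots,x_r^{e_r})$. Here $T_n=\{m\in\mathbb N^r\setminus 0:\sum_u\lfloor m_u/e_u\rfloor<n\}$.
* Normal crossings with multiplicities, $I=(x_1^{e_1}\cdots x_r^{e_r})$. Here $T_n=\{m\in\mathbb Z_{>0}^r:\min_u\lfloor m_u/e_u\rfloor<n\}$.

For the projective case, let $X$ be a smooth projective toric scheme with character lattice $L$ and fan $\Sigma$. For a ray $\rho$, let $D_\rho$ be its divisor, and let $m_\rho$ be the value of $m\in L$ on its primitive generator. Fix a set $S$ of rays and put $B=\sum_{\rho\in S}D_\rho$.

Let $S_1,\dots,S_c\subset S$ be disjoint, with $1\le c\le r$. Suppose that each $E_u=\sum_{\rho\in S_u}e_\rho D_\rho$ is ample, where $e_\rho\ge1$. Give $Z=E_1\cap\dots\cap E_c$ the log structure pulled back from $(X,B)$.

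Call $m\in L\setminus\{0\}$ *admissible* if
$$m_\rho\le0\ \ (\rho\notin S),\qquad m_\rho<0\ \ (\rho\in S\setminus\textstyle\bigcup_u S_u),\qquad\max_{\rho\in S_u}m_\rho\ge0\ \ (1\le u\le c).$$
Put $\delta_u(m)=\max_{\rho\in S_u}\lfloor m_\rho/e_\rho\rfloor$ and $\delta=\sum_u\delta_u$. Let $T_{n,t}$ be the finite set of admissible $m$ such that $\delta(m)<n$ and exactly $t$ rays $\rho\notin S$ have $m_\rho=0$.

**Theorem B.** Let $C_j$ be the weight-zero part of $R\Gamma(Z_{\mathbb Z},\Omega^j_X(\log B)|_Z)$. Then
$$\mathbb Z_p(i)(Z_R)\simeq\bigoplus_{j=0}^r\mathbb Z_p(i-j)(R)\otimes C_j[-j]\ \oplus\bigoplus_{\substack{0\le t\le j<r\\ q\ge0}}\big(\mathbb W_{T_{i-j-q,t}}\Omega^q_R\big)^{\oplus\binom{r-1-t}{j-t}}[c-r-j-q-1].$$
If $X=\mathbb P^r$ and $S=\bigcup S_u$ has $b$ elements, then $C_j\simeq\mathbb Z^{\binom{b-1}j}\oplus\mathbb Z^{\binom{b-1}{r-j}}[c-r]$.

Theorems A and B assert equivalences of complexes. We do not claim that the splittings are natural.

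**Theorem C.** On qcqs fs log schemes over $\mathbb F_p$, logarithmic $\mathrm{TC}[1/p]$ and every $\mathbb Q_p(i)$ have the following properties.

1. They are sheaves for the strict h-topology. In particular, [PØ, Conjecture 6.3] holds.
2. They invert strict closed immersions defined by nilpotent ideals, and they send strict Milnor squares to cartesian squares.
3. They invert all log blow-ups.

Theorem A shows that $p$ must be inverted in Theorem C.

### The coordinate axes

Let $k$ be a perfect field, and put $H=\mathbb Z_p(0)(k)=\operatorname{fib}(F-1:W(k)\to W(k))$. Let $D=\{xy=0\}\subset\mathbb P^2_k$, with the log structure induced from $(\mathbb P^2,D)$. Put
$$A_n=\{m\in\mathbb Z^2:m_1,m_2<n,\ m_1+m_2>0\},\qquad A_n'=\{m\in\mathbb Z^2\setminus 0:m_1,m_2<n,\ m_1+m_2\ge0\}.$$

**Corollary D.** We have $\mathbb Z_p(0)(D)\simeq H$, $\ \mathbb Z_p(1)(D)\simeq H[-1]\oplus H[-2]$, $\ \mathbb Z_p(2)(D)\simeq k^3[-2]\oplus H[-3]$, and
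$$\mathbb Z_p(i)(D)\simeq\mathbb W_{A_i}(k)[-2]\oplus\mathbb W_{A'_{i-1}}(k)[-3]\qquad(i\ge3).$$
For $n\ge2$ we have $\pi_{2n-2}\mathrm{TC}(D)\cong\mathbb W_{A_n}(k)$ and $\pi_{2n-1}\mathrm{TC}(D)\cong\mathbb W_{A_n'}(k)$. These have lengths $(n-1)(2n-1)$ and $(n-1)(2n+1)$.

These results correct two statements in the December 2025 version of [PØ].

First, the term $W(k)\oplus W(k)[-1]$ in their Theorem 6.1 should be $H$, because Frobenius also acts on $W(k)$. The two agree for $k=\mathbb F_p$.

Second, their Theorem 8.2 would give $H^1(\mathbb Z_p(2)(D))=k$, whereas this group is zero. Their proof identifies $D$ with the special fibre of a one-point blow-up of $\mathbb P^1\times\mathbb A^1$, and then treats that fibre. The underlying schemes agree, but the log structures do not: the components have normal bundles of degree $+1$ in $\mathbb P^2$ and of degree $-1$ in the blow-up.

## 2. Foundations

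A *$\varphi$-complex* is a filtered object $N=N^{\ge0}\leftarrow N^{\ge1}\leftarrow\cdots$ of the derived $\infty$-category of $\mathbb Z_{(p)}$, together with a filtered map
$$(\varphi_n)_n:N^{\ge\bullet}\longrightarrow p^\bullet N:=(N\xleftarrow{p}N\xleftarrow{p}\cdots).$$
For $n<0$ put $N^{\ge n}=N$ and $\varphi_n=p^{-n}\varphi_0$. An example is a torsion-free filtered cochain complex with an endomorphism $\varphi$ such that $\varphi(N^{\ge n})\subset p^nN$. In that case $\varphi_n=\varphi/p^n$.

Tensor products carry the tensor product filtration. Write $N\langle t\rangle$ for the tensor product of $N$ with $\mathbb Z_{(p)}$, placed in filtration degree $t$ with $\varphi=p^t$. Define
$$\operatorname{Syn}_i(N)=\operatorname{fib}(\varphi_i-\mathrm{can}:N^{\ge i}\to N)^\wedge_p .$$
This functor preserves colimits as a functor to $p$-complete complexes, and $\operatorname{Syn}_i(N\langle t\rangle)=\operatorname{Syn}_{i-t}(N)$. A *graded equivalence* is a map of $\varphi$-complexes that is an equivalence on every $\operatorname{gr}^n$.

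The following standard observation lets us ignore completions with respect to filtrations.

**Lemma 2.1.** There is a natural fibre sequence
$$\operatorname{Syn}_i(N)/p\to(\operatorname{gr}^iN)/p\to(N/N^{\ge i+1})/p .$$
In particular, $\operatorname{Syn}_i$ inverts graded equivalences and vanishes for $i<0$.

*Proof.* On $N^{\ge i+1}$ we have $\varphi_i=p\varphi_{i+1}$. So modulo $p$, the arrow $\varphi_i-\mathrm{can}$ receives a map from the invertible arrow $-\mathrm{id}$ of $N^{\ge i+1}/p$. Take cofibres. ∎

Call a prelog $\mathbb F_p$-algebra *free* if it has the form $(\mathbb F_p[\mathbb N^a\oplus\mathbb N^b],\mathbb N^a)$. Let $\mathbb L$ denote Gabber's cotangent complex. We use three known results.

**(F1)** [BLPØ2, Theorem 1.3 and Proposition 7.4]. For a log quasi-syntomic prelog $\mathbb F_p$-algebra $(A,Q)$, the Nygaard-filtered prismatic complex $\widehat\Delta_{(A,Q)}$ is a $\varphi$-complex, and $\mathbb Z_p(i)=\operatorname{Syn}_i(\widehat\Delta)$. Its $\operatorname{gr}^n$ has a natural finite filtration with pieces $\wedge^j\mathbb L_{(A,Q)/\mathbb F_p}[-j]$, for $0\le j\le n$. Moreover, $\mathrm{TC}(A,Q)$ has a natural complete filtration $\mathrm{Fil}^i$, $i\ge0$, with graded pieces $\mathbb Z_p(i)[2i]$.

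**(F2)** [BMS, §8], [BLMP1, Theorem 1.4]. For free $(A,Q)$, the complex $\widehat\Delta_{(A,Q)}$ is naturally the log de Rham–Witt complex $W\Omega_{(A,Q)}$. In degree $q$, the $n$-th filtration step is $p^{n-1-q}VW\Omega^q$ if $q<n$, and $W\Omega^q$ otherwise. The map $\varphi=p^qF$ is induced by absolute Frobenius, and $\varphi_n$ induces an equivalence $\operatorname{gr}^n\simeq\tau^{\le n}\Omega^\bullet_{(A,Q)}$. The logarithmic comparison is a limit of the non-logarithmic one along maps of prelog rings, so it too respects the divided Frobenii.

**(F3)** [KM, §2], [BLM, §§2, 8, 9.4]. For Cartier smooth $R$, the same formulas make $W\Omega_R$ a $\varphi$-complex with $\operatorname{gr}^n\simeq\tau^{\le n}\Omega_R^\bullet$, and $W\Omega_R$ is a saturated Dieudonné complex. Thus it is torsion-free, $F$ is injective, $FV=p$, $dF=pFd$, and
$$d^{-1}(p^aW\Omega_R^{q+1})=F^aW\Omega_R^q,\qquad F^a:W_a\Omega^q_R\xrightarrow{\ \sim\ }H^q(W\Omega_R/p^a).\tag{1}$$

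For arbitrary $(A,Q)$, let $N(A,Q)$ be the left Kan extension of $W\Omega$ from free prelog algebras, and put $\mathbb Z_p(i)=\operatorname{Syn}_iN$. By (F1) and Lemma 2.1, this agrees with the original definition in the log quasi-syntomic case. By (F3), $N(R)\to W\Omega_R$ is a graded equivalence.

The filtration on $\mathrm{TC}$ extends by $p$-complete left Kan extension as well. Indeed, log $\mathrm{THH}$ preserves sifted colimits, and $\mathrm{TC}/p$ preserves colimits of connective cyclotomic spectra [CMM, Theorem 2.7].

The complex $\mathbb L_{(A,Q)}$ commutes with étale base change in $A$ and depends only on the associated log structure [BLPØ1, §3]. As in [BLMP1, §3], the functors $\mathbb Z_p(i)$, $\mathrm{THH}$ and $\mathrm{Fil}^i\mathrm{TC}$ therefore glue to strict étale sheaves on fs log schemes. They take the given values on affines with a chart. If the underlying scheme of $X$ is affine, then Lemma 2.1 and the quasi-coherence of $\wedge^j\mathbb L$ give $\mathbb Z_p(i)(X)\in D^{\le i+1}$. Hence
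$$\mathrm{Fil}^i\mathrm{TC}(X)\text{ is }(i-1)\text{-connective for affine }X.\tag{2}$$

## 3. An explicit model

Let $M=Q\oplus\mathbb N^b$ be an fs monoid with $M^{\rm gp}=L$ a lattice. Let $a_1,\dots,a_c\in Q$ be non-units such that $x^{a_1},\dots,x^{a_c}$ is a regular sequence in $\mathbb F_p[M]$. Write $I$ for the ideal they generate, over any coefficient ring. Put $P=\mathbb Z_{(p)}[M]$, with the Frobenius lift $\varphi(x^m)=x^{pm}$. Let $P^\sharp$ be the divided power (PD) envelope of $I$ in $P$, with its PD filtration.

**Lemma 3.1.** For $m\in M$, put $d(m)=\max\{n:x^m\in I^n\}$. Then $d(pm)\ge p\,d(m)$, and $P^\sharp=\bigoplus_{m\in M}\mathbb Z_{(p)}g_m$. Here $g_m$ is a rational multiple of $x^m$, it has exact filtration degree $d(m)$, and
$$\varphi(g_m)=p^{d(m)}g_{pm}.$$

*Proof.* Every $m\in M$ can be written as $m'+\sum_u d_u(m)a_u$ with $m'\in M$ and $x^{m'}\notin I$. To see this, subtract the $a_u$ for as long as possible. The process stops because $M$ is fine and the $a_u$ are non-units.

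The expression is unique. Indeed, regularity gives $\operatorname{gr}_I\mathbb F_p[M]=(\mathbb F_p[M]/I)[y_1,\dots,y_c]$, and this ring has dimension at most one in each weight. It follows that $d(m)=\sum_ud_u(m)$ and $d_u(m)=\max\{n:m-na_u\in M\}$. Since $M$ is saturated, $\lfloor d_u(pm)/p\rfloor=d_u(m)$.

Uniqueness also shows that $P$ is free over $\mathbb Z_{(p)}[x^{a_1},\dots,x^{a_c}]$ on the monomials outside $I$. PD envelopes commute with flat base change. So $P^\sharp$ has the basis
$$g_m=p^{-h(m)}x^m,\qquad h(m)=\sum_uv_p(d_u(m)!),$$
with the stated filtration. The identity $v_p(n!)=\lfloor n/p\rfloor+v_p(\lfloor n/p\rfloor!)$ gives $h(pm)=h(m)+d(m)$. ∎

Give $P^\sharp\otimes_P\Omega^\bullet_{(P,Q)}$ the product of the PD and Hodge filtrations. It is a $\varphi$-complex. For free monoids, the next statement is close to [PØ, Theorems 3.8 and 5.12].

**Proposition 3.2.** Naturally in $(M,Q,I)$,
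$$\mathbb Z_p(i)(R[M]/I,Q)\simeq\operatorname{Syn}_i\big(W\Omega_R\otimes(P^\sharp\otimes_P\Omega^\bullet_{(P,Q)})\big).$$

*Proof.* Consider pairs $(\Pi,Q')$ consisting of a commutative monoid with zero $\Pi$ and a monoid map $Q'\to\Pi$. In monoid rings we identify the zero of $\Pi$ with $0$.

Suppose first that the pair is free and that $R'$ is a polynomial $\mathbb F_p$-algebra. Teichmüller representatives give a natural map of $\varphi$-complexes
$$W\Omega_{R'}\otimes\Omega^\bullet_{(\mathbb Z_{(p)}[\Pi],Q')}\longrightarrow W\Omega_{(R'[\Pi],Q')},$$
where the second factor has the Hodge filtration. By (F2), $\operatorname{gr}^n$ of the source has cohomology
$$\bigoplus_{a+q\le n}H^a(\Omega^\bullet_{R'})\otimes\Omega^q_{(\mathbb F_p[\Pi],Q')}.$$
The induced map to $H^{\le n}(\Omega^\bullet_{(R'[\Pi],Q')})$ is $\mathrm{id}\otimes C^{-1}$. It is bijective by the Cartier isomorphism and the Künneth formula. So our map is a graded equivalence.

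Now left Kan extend in $R'$ and in $(\Pi,Q')$. The monoid ring functor takes simplicial resolutions to simplicial resolutions. Take $\Pi$ to be the monoid consisting of zero and the monomials of $P/I$. We obtain a graded equivalence
$$N(R)\otimes L\Omega_{(P/I,Q)}\to N(R[M]/I,Q),$$
where $L\Omega$ is Hodge-filtered derived de Rham cohomology over $\mathbb Z_{(p)}$.

Take the standard simplicial resolution of $\Pi$ by monoids with zero that are free over $M$. Its monoid rings form a resolution $P_\bullet\to P/I$ by polynomial $P$-algebras with compatible Frobenius lifts. Let $P_n^\sharp$ be the PD envelope of $P_n\to P/I$. It is a PD polynomial algebra over $P^\sharp$, hence torsion-free.

Let $y\in\ker(P_n\to P/I)$. Since $P/I$ is torsion-free, $\varphi(y)=y^p+pz$ with $z$ in the same kernel. So $\varphi(y)/p$ lies in the PD ideal, and $\varphi(y^{[k]})$ is divisible by $p^k$. We therefore have natural maps of $\varphi$-complexes
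$$L\Omega_{(P/I,Q)}\to|\Omega^\bullet_{(P_\bullet,Q)}|\to|P_\bullet^\sharp\otimes\Omega^\bullet_{(P_\bullet,Q)}|\leftarrow P^\sharp\otimes\Omega^\bullet_{(P,Q)}.$$

All three are graded equivalences. For the first, $\mathbb L_{(P_n,Q)}$ is the free module $\Omega^1_{(P_n,Q)}$. The third is the filtered PD Poincaré lemma. For the second, filter both sides by the degree of forms coming from $(P,Q)$. This reduces us to the map
$$|\Omega^\bullet_{P_\bullet/P}|\to|P^\sharp_\bullet\otimes\Omega^\bullet_{P_\bullet/P}|\simeq P^\sharp .$$
On graded pieces it is Illusie's equivalence $\wedge^n\mathbb L_{(P/I)/P}[-n]\simeq\Gamma^n(I/I^2)$ for a regular ideal [Il, VIII.2.2.2]. Now apply Lemma 2.1. ∎

The model is graded by $L$, and $\varphi$ multiplies weights by $p$. It therefore splits into weight zero and the orbits $\{p^am\}_{a\ge0}$, for $m\in L\setminus pL$.

## 4. One orbit, and the proof of Theorem A

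A *chain* $F$ is a sequence of filtered complexes $F_a$, $a\ge0$, with filtered maps $F_a\to p^\bullet F_{a+1}$. We regard it as the $\varphi$-complex $\bigoplus_aF_a$. Write $\boxtimes$ for the termwise tensor product of chains. We need two examples.

* For integers $d_a\ge0$, the chain $\mathcal E(d_\bullet)$ has terms $\mathbb Z_{(p)}g_a$, with $g_a$ in filtration degree $d_a$ and $\varphi(g_a)=p^{d_a}g_{a+1}$.
* For $m\in L\setminus pL$, the chain $K(L,m)$ has terms $(\wedge^\bullet L_{(p)},\ p^am\wedge-)$. The module $\wedge^q$ has filtration degree $q$, and $\varphi=p^q$ on it.

The last part of the next proof adapts the method of [Sp, Ma1, Su], one cohomological degree at a time.

**Proposition 4.1.** Put $\mathcal S_i=\operatorname{Syn}_i\big(W\Omega_R\otimes(\mathcal E(d_\bullet)\boxtimes K(L,m))\big)$.

(a) Suppose that $d_a$ is nondecreasing and unbounded, and put $s(n)=\#\{a:d_a<n\}$. Then
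$$\mathcal S_i\simeq\bigoplus_{j,q\ge0}(W_{s(i-j-q)}\Omega_R^q)^{\oplus\binom{r-1}j}[-j-q-1].$$

(b) If all $d_a=0$, then $\mathcal S_i$ is the $p$-completion of $\bigoplus_j(U^{i-j})^{\oplus\binom{r-1}j}[-i-2]$.

*Proof.* The vector $m$ extends to a basis of $L_{(p)}$. Hence
$$K(L,m)\cong\bigoplus_jK(\mathbb Z,1)\langle j\rangle[-j]^{\oplus\binom{r-1}j},$$
and we may assume $L=\mathbb Z$ and $m=1$.

Write $W=W\Omega_R$ and $\ell_a=i-d_a$. The $a$-th summand is the total complex of $p^a:W\to W$. Its $i$-th filtration step is the total complex of $p^a:W^{\ge\ell_a}\to W^{\ge\ell_a-1}$. Both maps are injective. Put $J_a=W^{\ge\ell_a-1}/p^aW^{\ge\ell_a}$. Then $\mathcal S_i$ is the $p$-completion of
$$\operatorname{fib}\Big(\beta-\alpha:\bigoplus_aJ_a\to\bigoplus_aW/p^a\Big)[-1].$$
Here $\alpha_a:J_a\to W/p^a$ is the canonical map, and $\beta_a:J_a\to W/p^{a+1}$ is $p^{q+1-\ell_a}F$ in degree $q$.

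*Claim 1: $H^q(\alpha_a)$ is bijective for $q\ge\ell_a$.* This holds because $\alpha_a$ is bijective in degrees $\ge\ell_a$ and surjective in degree $\ell_a-1$.

*Claim 2: $H^q(\beta_a)$ is bijective for $q<\ell_a$.* Write $\ell=\ell_a$. In degree $q\le\ell-2$, the map $\beta_a$ sends $p^{\ell-2-q}Vw$ to $w$, so it is bijective. In degree $\ell-1$ it is
$$F:W\Omega^{\ell-1}/p^aVW\Omega^{\ell-1}\to W\Omega^{\ell-1}/p^{a+1}.$$
This is injective, since $F$ is injective and $FV=p$. By (1), a cocycle in the target has the form $F^{a+1}z$. Its preimage $F^az$ is a cocycle of $J_a$, because $dF^az=p^aF^adz$. This proves the claim.

(a) Fix $q$ and put $s=s(i-q)$. On $H^q$, the map $\beta_a$ is bijective for $a<s$, and $\alpha_a$ is bijective for $a\ge s$.

For $a\ge s$, the map $\beta_a\alpha_a^{-1}:H^q(W/p^a)\to H^q(W/p^{a+1})$ is induced by $p^{q+1-i+d_a}F$. The exponent is at least $2$ for large $a$, while the modulus gains only one factor of $p$ at each step. So $\beta\alpha^{-1}$ is locally nilpotent, and $\beta-\alpha$ is bijective on the sums over $a\ge s$.

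The quotient by these sums is the map
$$\bigoplus_{a<s}H^q(J_a)\to\bigoplus_{a<s}H^q(W/p^a).$$
Since $W/p^0=0$, its restriction to the terms $a<s-1$ is triangular with invertible diagonal entries $\beta_a$. That restriction is therefore bijective. Thus $H^q(\beta-\alpha)$ is surjective. Its kernel is zero if $s=0$, and otherwise it is
$$H^q(J_{s-1})\cong H^q(W/p^s)\cong W_s\Omega_R^q .$$
A complex of $\mathbb Z_{(p)}$-modules is the sum of its shifted cohomology groups. These groups are killed by a power of $p$, so completion changes nothing.

(b) For $q<i$, all $H^q(\beta_a)$ are bijective, and the triangular argument shows that $H^q(\beta-\alpha)$ is bijective. For $q>i$, the nilpotence argument applies to all $a$, with the same conclusion. For $q=i$, the map is injective with cokernel $\operatorname{colim}(H^i(W/p^a),pF)$. By (1), this colimit is $U^i$. ∎

**Proof of Theorem A.** Apply Proposition 3.2 with $Q=M$. In weight $m$ the model is $g_m\otimes(\wedge^\bullet L_{(p)},m\wedge-)$.

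Weight zero is $\bigoplus_j\wedge^jL_{(p)}\langle j\rangle[-j]$, which gives the first sum.

By Lemma 3.1, the orbit of $m\in M\setminus pL$ is $\mathcal E(d_\bullet)\boxtimes K(L,m)$ with $d_a=d(p^am)$. If $x^m\in\sqrt I$, then Proposition 4.1(a) applies, and $s(n)=\#\{a:p^am\in T_n\}$. These numbers are bounded independently of $m$, because a power of $\sqrt I$ lies in $I^n$. So the sum over these orbits is already $p$-complete, and it is the second sum.

If $x^m\notin\sqrt I$, then all $d_a=0$. The derived $p$-completion of a $p$-divisible torsion group is its Tate module, placed in degree $-1$. So Proposition 4.1(b) gives $V_i[-i-1]$. ∎

## 5. Proof of Theorem B and Corollary D

We show that after taking global sections, each orbit is either zero or again of the form treated in Proposition 4.1.

**Step 1: charts.** Let $\Sigma_Z$ be the set of cones containing a ray from every $S_u$. These are the cones whose affine charts meet $Z$. For $\sigma\in\Sigma_Z$, put
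$$M_\sigma=\sigma^\vee\cap L,\qquad Q_\sigma=\{m\in M_\sigma:m_\rho=0\text{ for all rays }\rho\subset\sigma\text{ with }\rho\notin S\}.$$
The local equations of the $E_u$ are monomials in disjoint sets of variables. So §3 applies, functorially in $\sigma$.

Let $G_{\sigma,m}$ be the weight-$m$ part of the PD envelope. It is zero unless $m\in M_\sigma$. The weight-$m$ part of the model is
$$G_{\sigma,m}\otimes(\wedge^\bullet L_{\sigma,m},\ m\wedge-),$$
where $L_{\sigma,m}\subset L$ is the annihilator of the rays $\rho\subset\sigma$ with $\rho\notin S$ and $m_\rho=0$.

By Zariski descent, $\mathbb Z_p(i)(Z_R)$ is obtained by applying $\operatorname{Syn}_i(W\Omega_R\otimes-)$ to the homotopy limit of these models over $\Sigma_Z$. This limit is finite, so it commutes with direct sums and tensor products. In weight zero the differential vanishes, and the limit is $\bigoplus_j(C_j)_{(p)}\langle j\rangle[-j]$. This gives the first sum in the theorem.

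**Step 2: residues.** Fix $m\ne0$. Below, $\tau$ ranges over the cones that have no ray in $S$ and satisfy $m\in\tau^\perp$. Put $G^\tau_{\sigma,m}=G_{\sigma,m}$ if $\tau\subset\sigma$, and $G^\tau_{\sigma,m}=0$ otherwise. Contraction with rays gives an exact sequence, natural in $\sigma$:
$$0\to G_{\sigma,m}\otimes\wedge^\bullet L_{\sigma,m}\to G_{\sigma,m}\otimes\wedge^\bullet L\to\bigoplus_{\dim\tau=1}G^\tau_{\sigma,m}\otimes\wedge^{\bullet-1}\tau^\perp\to\bigoplus_{\dim\tau=2}G^\tau_{\sigma,m}\otimes\wedge^{\bullet-2}\tau^\perp\to\cdots.$$
To see exactness, note that the rays of $\sigma$ are part of a basis. The resolution is then a tensor product of copies of the rank-one resolution $0\to\wedge^0\mathbb Z\to\wedge^\bullet\mathbb Z\to\wedge^1\mathbb Z\to0$ with a free module.

The contractions anticommute with $m\wedge-$, because $m_\rho=0$. They respect the filtration and $\varphi$ once the $\tau$-term is twisted by $\langle\dim\tau\rangle$. So for $m\notin pL$, the orbit of $m$ in the global model has a finite filtration with pieces
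$$\big(F^\tau\boxtimes K(\tau^\perp,m)\big)\langle t\rangle[-2t],\qquad t=\dim\tau,\qquad F^\tau_a=\operatorname*{holim}_{\sigma\in\Sigma_Z}G^\tau_{\sigma,p^am}.\tag{3}$$

**Step 3: the filtered complexes $F_a^\tau$.** Let $X_\tau$ be the orbit closure of $\tau$, taken over $\mathbb Z_{(p)}$. It has relative dimension $r-t$. The conormal bundle of $Z$ is $\bigoplus_u\mathcal O_Z(-E_u)$. Therefore, for $0\ne m\in\tau^\perp$,
$$\operatorname{gr}^n\operatorname*{holim}_\sigma G^\tau_{\sigma,m}=\bigoplus_{\substack{n_u\ge0\\ \sum n_u=n}}R\Gamma\big(Z\cap X_\tau,\mathcal O(-\textstyle\sum n_uE_u)\big)_m.\tag{4}$$

Write $E'=\sum n_uE_u=\sum e'_\rho D_\rho$. This divisor is ample or zero. We claim that
$$R\Gamma(X_\tau,\mathcal O(-E'))_m=\begin{cases}\mathbb Z_{(p)}[t-r]&\text{if }m_\rho<e'_\rho\text{ for all rays }\rho\not\subset\tau,\\0&\text{otherwise.}\end{cases}\tag{5}$$
If $E'$ is ample, the inequalities say that $-m$ lies in the relative interior of the $\tau$-face of the polytope of $E'$. Then (5) is the Batyrev–Borisov theorem [CLS, Theorem 9.2.7], whose polyhedral proof works over $\mathbb Z$. If $E'=0$, the cohomology vanishes because $m\neq0$, and the inequalities fail because $\Sigma$ is complete.

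When the inequalities hold, sections of weight $m$ vanish on every toric chart of $X_\tau$ except its open torus. So an inclusion between two such line bundles is an isomorphism in weight $m$.

Now resolve $\mathcal O_{Z\cap X_\tau}$ by the Koszul complex of the $E_u$, and apply (5). A summand of (4) vanishes unless $m_\rho<0$ for every ray outside $\tau$ and $\bigcup S_u$. If that condition holds, the summand is
$$\mathbb Z_{(p)}[t-r]\otimes\bigotimes_{u=1}^c\Big[\epsilon\big(\delta_u(m)<n_u+1\big)\to\epsilon\big(\delta_u(m)<n_u\big)\Big].$$
Here $\epsilon(\cdot)$ is $\mathbb Z_{(p)}$ if the condition holds and $0$ otherwise. Each bracket lies in degrees $-1,0$. It is $\mathbb Z_{(p)}[1]$ if $n_u=\delta_u(m)$, and it is acyclic otherwise.

Apply this to each weight $p^am$. The filtration on $F_a^\tau$ is finite. So $F^\tau=0$ unless $m$ is admissible and the rays of $\tau$ are exactly the $\rho\notin S$ with $m_\rho=0$. In that case,
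$$F^\tau_a\simeq\mathbb Z_{(p)}[t+c-r],\quad\text{placed in filtration degree }\delta(p^am).\tag{6}$$

For every admissible $m$, those rays do span a cone. Indeed, for $n\gg0$ the point $-m$ lies in the polytope of the ample divisor $n\sum E_u$, and it lies on exactly the facets indexed by those rays.

**Step 4: Frobenius.** For a filtered complex $F$, put
$$\Phi(F)=\operatorname{cofib}\Big(\mathrm{can}-p:\bigoplus_{n\ge1}F^{\ge n}\to\bigoplus_{n\ge0}F^{\ge n}\Big).$$
This functor is exact, and a filtered map $F\to p^\bullet F'$ is the same as a map $\Phi(F)\to F'$. If $F$ has rank one and filtration degree $d$, then $\Phi(F)=F^{\ge d}$ and the corresponding map is $\varphi_d$.

By Lemma 3.1, each map $\Phi(G^\tau_{\sigma,m})\to G^\tau_{\sigma,pm}$ is an equivalence. Taking the finite limit shows that $\Phi(F_a^\tau)\to F^\tau_{a+1}$ is an equivalence. So in (6), the divided Frobenius sends a generator to a generator. Choosing generators inductively gives
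$$F^\tau\simeq\mathcal E(\delta(p^\bullet m))[t+c-r].$$

For admissible $m$, the sequence $\delta(p^am)$ is nondecreasing. It is unbounded, since some ray has $m_\rho>0$, and that ray lies in some $S_u$. By (3), the orbit of $m$ contributes
$$\operatorname{Syn}_{i-t}\big(W\Omega_R\otimes(\mathcal E(\delta(p^\bullet m))\boxtimes K(\tau^\perp,m))\big)[c-r-t].$$
Apply Proposition 4.1(a) to the lattice $\tau^\perp$, which has rank $r-t$, and replace its index $j$ by $j-t$. This gives the second sum in Theorem B. Each $T_{n,t}$ is finite, since its negative lies in the polytope of $n\sum E_u$. So no completion is needed.

**Step 5: projective space.** Let $X=\mathbb P^r$ and $S=\bigcup S_u$. Choose a homogeneous coordinate $x_0$ belonging to $S$. The forms $d\log(x_\rho/x_0)$ give an equivariant splitting
$$\Omega^1_X(\log B)\cong\mathcal O^{b-1}\oplus\bigoplus_{\rho\notin S}\mathcal O(-D_\rho).$$
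For an effective invariant divisor $E'$, the complex $R\Gamma(\mathbb P^r,\mathcal O(-E'))_0$ is $\mathbb Z$ if $E'=0$, is $\mathbb Z[-r]$ if $E'$ contains every $D_\rho$, and is zero otherwise.

Tensor $\Omega^j_X(\log B)$ with the Koszul resolution of $\mathcal O_Z$. This gives $\binom{b-1}j$ copies of $\mathbb Z$, and $\binom{b-1}{j-(r+1-b)}=\binom{b-1}{r-j}$ copies of $\mathbb Z[c-r]$. The connecting map lies in an $\operatorname{Ext}^{r-c+1}$ group between free abelian groups, so it vanishes. This proves Theorem B. ∎

**Proof of Corollary D.** Take $r=b=2$ and $c=1$. Then $C_0=\mathbb Z$, $C_1=\mathbb Z\oplus\mathbb Z[-1]$ and $C_2=\mathbb Z[-1]$. Also $T_{n,0}=A_n$ and $T_{n,0}\sqcup T_{n,1}=A_n'$. Since $k$ is perfect, $\mathbb Z_p(n)(k)=0$ for $n\ne0$, and $W\Omega^q_k=0$ for $q>0$. This gives the formulas for $\mathbb Z_p(i)(D)$.

In the spectral sequence of (F1), differentials raise cohomological degree by at least $3$. In each total degree $\ge2$ there is a single nonzero term, and it has cohomological degree $2$ or $3$. No differential can enter or leave these terms. This gives the groups $\pi_*\mathrm{TC}(D)$. ∎

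## 6. Proof of Theorem C

We regard the log structure as a coefficient for ordinary $\mathrm{THH}$. Let $A_0$ be a commutative $\mathbb F_p$-algebra, and let $Y$ be a connective $\mathrm{THH}(A_0)$-module in $p$-typical cyclotomic spectra. Define a localizing invariant of $A_0$-linear stable $\infty$-categories by
$$E_Y(\mathcal C)=\mathrm{TC}\big(\mathrm{THH}(\mathcal C)\otimes_{\mathrm{THH}(A_0)}Y\big)[1/p].$$

**Lemma 6.1.** The invariant $E_Y$ is truncating: $E_Y(A)\simeq E_Y(\pi_0A)$ for every connective $\mathbb E_1$-algebra $A$ over $A_0$.

*Proof.* We use [AMMN, Theorem C]. It says that if a map of connective ring spectra is a quasi-isogeny of spectra and is surjective on $\pi_0$ with nilpotent kernel, then it induces a quasi-isogeny of cyclotomic spectra on $p$-complete $\mathrm{THH}$. Base change of such quasi-isogenies to log $\mathrm{THH}$ also appears in [BLMP2, §7].

The theorem applies to $A\to\pi_0A$, since both spectra are killed by $p$. Let $J$ be the fibre of $\mathrm{THH}(A)\to\mathrm{THH}(\pi_0A)$. It is connective. The conclusion of the theorem means that each truncation $\tau_{\le n}J$ in the cyclotomic $t$-structure of [AN] is killed by a positive integer.

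Connectivity in this $t$-structure is connectivity of the underlying spectrum, and $\mathrm{TC}$ lowers connectivity by at most one [CMM, Lemma 2.5 and Remark 2.14]. Let $Y'$ be any connective cyclotomic spectrum. Then $\mathrm{TC}(\tau_{\le n}J\otimes Y')$ is killed by a positive integer, and $\mathrm{TC}(\tau_{>n}J\otimes Y')$ is $n$-connective. As $n$ is arbitrary, $\mathrm{TC}(J\otimes Y')[1/p]=0$.

Finally, $J\otimes_{\mathrm{THH}(A_0)}Y$ is the realization of $J\otimes\mathrm{THH}(A_0)^{\otimes\bullet}\otimes Y$. The functor $\mathrm{TC}[1/p]$ kills each term, hence each finite semisimplicial skeleton. The quotient by the $n$-skeleton is $(n+1)$-connective. So $\mathrm{TC}[1/p]$ kills the realization. ∎

**Lemma 6.2.** On qcqs $A_0$-schemes, $E_Y$ is nil-invariant, satisfies Milnor excision, and is an h-sheaf.

*Proof.* We follow the argument of [Ma2, Theorem 2.3]. By Land–Tamme [LT, Theorems B and E], truncating invariants are nil-invariant and satisfy excision and cdh descent. This holds equally for $A_0$-linear invariants, as used in [Ma2, §2].

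Let $A\to A'$ be finite locally free and faithfully flat. The augmented cosimplicial object $E_Y(A'\otimes_AA'^{\otimes_A\bullet+1})$ is split. Pullback and transfer along the first factor give maps to and from $E_Y(A'^{\otimes_A\bullet+1})$, and their composite is multiplication by $[A']\in K_0(A)$. This class is invertible in $K_0(A)\otimes\mathbb Q$, because its rank is positive and classes of rank zero are nilpotent.

So each augmented cochain complex $\pi_nE_Y(A'^{\otimes_A\bullet+1})$ is a retract of an exact complex. Hence $E_Y$ has descent for $A\to A'$.

Zariski covers and finite locally free covers generate the fppf topology [St, Tag 05WN]. An fppf sheaf that sends abstract blow-up squares to cartesian squares is an h-sheaf [BS, Theorem 2.9]. ∎

**Parts 1 and 2 for $\mathrm{TC}[1/p]$.** Inverting $p$ preserves Zariski Mayer–Vietoris squares. So it suffices to work over an fs log scheme $X$ with affine underlying scheme $\operatorname{Spec}A_0$. We do not assume that $X$ has a global chart.

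For a chart $Q$, by definition
$$\mathrm{THH}(A,Q)=\mathrm{THH}(A)\otimes_{\mathbb S[B^{\rm cy}Q]}\mathbb S[B^{\rm rep}Q],\qquad B^{\rm rep}Q\simeq Q\times BQ^{\rm gp},\tag{7}$$
and the tensor product is one of cyclotomic spectra [BLPØ2, §3]. By étale base change, the homotopy groups of (7) form quasi-coherent sheaves on $X$. Hence $Y=\mathrm{THH}(X)$ is connective, and its formation commutes with étale base change in $A_0$.

The Tate construction commutes with these descent limits, by the Postnikov tower argument of [BMS, Corollary 3.4]. Thus $Y$ is a cyclotomic $\mathrm{THH}(A_0)$-algebra with $\mathrm{TC}(Y)=\mathrm{TC}(X)$.

Let $X'\to X$ be strict, with underlying scheme $\operatorname{Spec}A$. The natural map
$$\mathrm{THH}(A)\otimes_{\mathrm{THH}(A_0)}Y\to\mathrm{THH}(X')$$
is an equivalence. This can be checked étale locally on $X$, where it follows from (7). By Zariski descent, $\mathrm{TC}(X')[1/p]\simeq E_Y(\underline{X'})$ for every qcqs $X'$ that is strict over $X$. Now apply Lemma 6.2.

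**Part 3 for $\mathrm{TC}[1/p]$.** By part 1 we may work strict étale locally. So let $X=\operatorname{Spec}(A,M)$, with $M$ fs and $M^{\rm gp}=L$ a lattice. We may assume that the log blow-up $X'$ is pulled back from a subdivision $\{\sigma\}$ of the dual cone of $M$. Put $M_\sigma=\sigma^\vee\cap L$.

Toric vanishing [CLS, Theorem 9.2.5], which holds in every characteristic, gives $\mathbb F_p[M]\simeq\operatorname{holim}_\sigma\mathbb F_p[M_\sigma]$. On underlying spectra, and naturally in $\sigma$,
$$\mathrm{THH}(\mathbb F_p[M_\sigma],M_\sigma)\simeq\mathrm{THH}(\mathbb F_p)\otimes\mathbb S[M_\sigma\times BL].$$
So the homotopy limit of these spectra is $\mathrm{THH}(\mathbb F_p[M],M)$. Tensor this finite limit with $\mathrm{THH}(A)$ over $\mathrm{THH}(\mathbb F_p[M])$, and apply $\mathrm{TC}$. We get
$$\mathrm{TC}(A,M)\simeq\operatorname*{holim}_\sigma\mathrm{TC}\big(A\otimes^{\mathbf L}_{\mathbb F_p[M]}\mathbb F_p[M_\sigma],\,M_\sigma\big).$$
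Apply Lemma 6.1 with $A_0=\mathbb F_p[M_\sigma]$ and $Y=\mathrm{THH}(A_0,M_\sigma)$. After inverting $p$, it lets us replace each derived tensor product by the ordinary one. The right side then becomes $\mathrm{TC}(X')[1/p]$.

**Passage to $\mathbb Q_p(i)$.** All three properties pass to fibres and retracts of functors. It therefore suffices to prove the following lemma. As in [EM], Frobenius plays the role of an Adams operation.

**Lemma 6.3.** Let $\psi$ be induced by absolute Frobenius. Naturally on qcqs fs log schemes over $\mathbb F_p$,
$$\operatorname{fib}\big(\psi-p^i:\mathrm{TC}[1/p]\to\mathrm{TC}[1/p]\big)\simeq\mathbb Q_p(i)[2i]\oplus\mathbb Q_p(i)[2i-1]\qquad(i\ge0).$$

*Proof.* For a free prelog algebra, $\psi$ acts on $W=W\Omega$ as $\varphi$. Multiplication by $p^j$ defines a map of complexes $h:W\to W^{\ge j}$. Both composites of $h$ with $\varphi_j-\mathrm{can}$ equal $\varphi-p^j$. So $h$ is a natural homotopy $\psi\simeq p^j$ on $\mathbb Z_p(j)$. It extends to all fs log schemes by left Kan extension and gluing.

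Hence $\psi-p^i$ is naturally null on $\operatorname{gr}^i\mathrm{TC}$, and it is invertible on $\operatorname{gr}^j\mathrm{TC}[1/p]$ for $j\ne i$. It is therefore invertible on $(\mathrm{TC}/\mathrm{Fil}^i)[1/p]$. By (2), it is also invertible on $\mathrm{Fil}^{i+1}\mathrm{TC}(X)[1/p]$ for affine $X$. Mayer–Vietoris extends this to all qcqs $X$.

So the maps $\mathrm{TC}\leftarrow\mathrm{Fil}^i\mathrm{TC}\to\mathbb Z_p(i)[2i]$ induce equivalences on the fibres of $\psi-p^i$ after inverting $p$. The last of these fibres is the stated sum. ∎

This completes the proof of Theorem C.
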